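\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GX}{\mathscr{X}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Gr}{\mathrm{Gr}}

\title{\bf Irreducible Schur Functions of Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every finite set of cells in the plane has a Specht module, and hence a Schur function.
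We prove that this function is irreducible if and only if the cells are connected by rows
and columns, which extends the known theorem for skew shapes to all diagrams. The proof
adds two variables, one suited to weak inequalities and
one to strict inequalities, and uses them to bound the number of irreducible factors of any
homogeneous quasisymmetric function. As a consequence, we factor every Stanley symmetric
function into irreducibles. We also prove irreducibility for the classes of torus-stable
subvarieties of Grassmannians with connected matroid, and for the generating functions of
$P$-partitions of a family of labelled posets.
\end{abstract}

\section{Introduction}

Young's construction of the irreducible representations of the symmetric groups uses nothing
about a shape except its rows and columns. It therefore attaches a \emph{Specht module} $S^D$
to any \emph{diagram} $D$, that is, to any finite set of cells in the plane, as in the work of
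James and Peel \cite{JP}. The Frobenius characteristic $s_D$ of $S^D$ is the \emph{Schur
function of $D$}. Skew shapes give the skew Schur functions, and Rothe diagrams give the
Stanley symmetric functions \cite{Kr,RS95}. The expansion of $s_D$ into Schur functions is known
for percentage-avoiding diagrams \cite{RS98} and for forests \cite{Liu}, and Postnikov
conjectured that toric diagrams yield Gromov--Witten invariants \cite{Po}. No rule is known for
a general diagram.

In this paper we ask how $s_D$ factors. Regard the cells of $D$ as the edges of a bipartite
graph whose vertices are the nonempty rows and columns, and call $D$ \emph{connected} if this
graph is connected. The components of $D$ give an evident factorization of $s_D$, and the
problem is whether there is any other.

Problems of this kind arise whenever one asks which objects have equal generating functions,
since irreducibility reduces that question to connected objects. Reiner, Shaw and van
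Willigenburg stated that connected skew shapes have irreducible skew Schur functions
\cite{RSvW}, and the proof was completed with Barekat in \cite{BRvW}. Lam and Pylyavskyy proved
that the monomial and fundamental quasisymmetric functions are irreducible \cite{LP}, and Tsujie
proved the same for chromatic symmetric functions of connected graphs \cite{Ts}. McNamara and
Ward asked whether the generating function of $P$-partitions of a connected labelled poset is
irreducible \cite[Section 7]{MW}, and Liu and Weselcouch showed that it is when the labelling is
natural \cite{LW}.

Thus the theorem for skew shapes has two possible extensions, one to diagrams and one to labelled
posets. We settle the first.

\begin{theorem}\label{thm:main}
Let $D$ be a nonempty diagram with connected components $D_1,D_2,\ldots,D_c$. Then
$$s_D=s_{D_1}s_{D_2}\cdots s_{D_c},$$
and each factor is irreducible in the algebra of quasisymmetric functions over $\CC$, and hence
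also in the algebra of symmetric functions.
\end{theorem}

To our knowledge this was known only for diagrams equivalent to skew shapes and in cases where
it is immediate from a known expansion, although we have not seen it stated as a conjecture. For
the second extension we obtain a sufficient condition only. We do not settle the question of
McNamara and Ward in general.

The proof in \cite{BRvW} starts from the Jacobi--Trudi determinant, which is not available for
diagrams. We use instead the coproduct of quasisymmetric functions, which for labelled posets we
write in the notation of the generalized chromatic functions of Aliniaeifard, Li and van
Willigenburg \cite{ALvW}. There weak and strict inequalities are two kinds of edge in one
digraph, and the coproduct cuts a colouring at a threshold colour. We cut twice, and give the
first piece a colour $y$ that may be repeated along weak edges and the second a colour $z$ that
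may be repeated along strict edges. On symmetric functions this is the supersymmetric
specialization of Berele and Regev \cite{BR}, and its cancellation at $z=-y$ is classical
\cite{St}. Our observation is that every nonconstant factor of a function must then contribute
a factor $y+z$ to the terms of top degree in $y$ and $z$. For a connected diagram we show that
only one such factor occurs, by placing the two colours on a spanning tree.

The paper is organized as follows. Section \ref{sec:background} collects background on
quasisymmetric functions and Specht modules. In Section \ref{sec:colours} we introduce the two
colours and compute their effect on labelled posets in Proposition \ref{prop:theta}. In Section
\ref{sec:factors} we bound the number of irreducible factors in Theorem \ref{thm:bound}, apply
the bound to labelled posets in Theorem \ref{thm:posets}, and derive a criterion for symmetric
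functions in Proposition \ref{prop:rectangle}. Theorem \ref{thm:main} is proved in Section
\ref{sec:diagrams}. We end with Stanley symmetric functions and Schubert polynomials in Section
\ref{sec:stanley}, and subvarieties of Grassmannians in Section \ref{sec:grass}.

\section{Symmetric Functions and Diagrams}\label{sec:background}

This section fixes notation. All algebras and modules are over $\CC$.

\subsection{Symmetric and quasisymmetric functions}

We write $\Sym\subset\QSym$ for the Hopf algebras of symmetric and quasisymmetric functions in
$x_1,x_2,\ldots$, and follow \cite{EC2} for the functions $e_\lambda$, $h_\lambda$, $s_\lambda$
and the Hall inner product. Young diagrams are drawn in English notation. A partition of the
form $(m,1^{k-1})$ with $m,k\geq1$ is a \emph{hook}, and $(m^k)$ is the rectangle with $k$ rows
and $m$ columns.

The fundamental quasisymmetric function of a composition $\alpha$ of $n$ is denoted by
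$F_\alpha$. The antipode $S$ of $\QSym$ is an algebra homomorphism, and
\begin{equation}\label{eq:antipode}
S(F_\alpha)=(-1)^nF_{\alpha^t},
\end{equation}
where $\alpha^t$ is the conjugate composition \cite[Chapter 5]{GR}. We need only that
$\alpha^t=(n)$ if and only if $\alpha=(1^n)$.

Since $\QSym$ is a graded integral domain, the factors of a nonzero homogeneous element are
homogeneous. Hence a homogeneous element of positive degree is irreducible precisely when it is
not a product of two homogeneous elements of positive degree.

\subsection{Specht modules of diagrams}

A \emph{diagram} is a finite set $D$ of pairs of positive integers, called \emph{cells}. The cell
$(i,j)$ lies in row $i$ and column $j$, and we count only nonempty rows and columns. Let $\fS_D$
be the group of permutations of the cells, composed from right to left. Let $R_D$ and $C_D$ be
the subgroups that preserve each row and each column, respectively, and put
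$$\mathbf r=\sum_{\rho\in R_D}\rho,\qquad \mathbf c=\sum_{\gamma\in C_D}\sgn(\gamma)\gamma.$$

\begin{definition}
The \emph{Specht module} of $D$ is the left ideal $S^D=\CC[\fS_D]\,\mathbf c\,\mathbf r$. Its
Frobenius characteristic is denoted by $s_D$.
\end{definition}

Note that $\mathbf c\,\mathbf r\neq0$, because $R_D\cap C_D$ is trivial and so the identity has
coefficient $1$. We record two standard properties.

\begin{lemma}\label{lem:standard}
Let $D$ be a diagram with $k$ rows and $m$ columns.
\begin{itemize}
\item[(i)] If $s_\lambda$ occurs in $s_D$, then $\lambda\subseteq(m^k)$.
\item[(ii)] If $D=D'\uplus D''$, where $D'$ and $D''$ share no row or column, then
$s_D=s_{D'}s_{D''}$.
\end{itemize}
\end{lemma}

\begin{proof}
The module $S^D$ is a submodule of $\CC[\fS_D]\mathbf r$ and a quotient of $\CC[\fS_D]\mathbf c$.
The characteristics of these modules are a product of $k$ complete homogeneous functions and a
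product of $m$ elementary functions. Now (i) follows from the Pieri rules.

In (ii), the element $\mathbf c\,\mathbf r$ is the product of the corresponding elements for $D'$
and $D''$. Hence $S^D$ is induced from the module $S^{D'}\otimes S^{D''}$ of
$\fS_{D'}\times\fS_{D''}$.
\end{proof}

\section{Two Additional Colours}\label{sec:colours}

Let $P$ be a finite poset with an injective labelling $\omega:P\to\mathbb Z$. As in \cite{ALvW},
we encode it by an edge-coloured digraph $G$ with vertex set $P$. If $v$ covers $u$, then $G$ has
a \emph{double} edge $u\Rightarrow v$ when $\omega(u)<\omega(v)$, and a \emph{solid} edge
$u\rightarrow v$ when $\omega(u)>\omega(v)$. In either case $u$ is the \emph{tail} of the edge
and $v$ is its \emph{head}. The \emph{generalized chromatic function} of $G$ is
$$\GX_G=\sum_\kappa\prod_{v\in P}x_{\kappa(v)},$$
summed over the colourings $\kappa$ by positive integers with $\kappa(u)\leq\kappa(v)$ when
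$u\Rightarrow v$, and $\kappa(u)<\kappa(v)$ when $u\rightarrow v$. It is the generating function
of $P$-partitions. By \cite[Corollary 7.19.5]{EC2}, it is the sum of the $F_\alpha$ as $\alpha$
runs over the descent compositions of the linear extensions of $P$.

Write $G|_I$ for the subdigraph induced on $I$, and $G-I$ for the one induced on its complement.
For such digraphs the coproduct formula of \cite[Section 6]{ALvW} reads
\begin{equation}\label{eq:coproduct}
\Delta(\GX_G)=\sum_I\GX_{G|_I}\otimes\GX_{G-I},
\end{equation}
where $I$ runs over the order ideals of $P$.

We now introduce the two colours. For a variable $y$, let $\zeta_y(f)=f(y,0,0,\ldots)$. For a
variable $z$, let $\zeta'_z=\zeta_{-z}\circ S$. Both are algebra homomorphisms on $\QSym$.

\begin{lemma}\label{lem:onecolour}
Let $G$ be the digraph of a labelled poset with $n$ elements.
\begin{itemize}
\item[(i)] $\zeta_y(\GX_G)=y^n$ if $G$ has no solid edge, and it is $0$ otherwise.
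\item[(ii)] $\zeta'_z(\GX_G)=z^n$ if $G$ has no double edge, and it is $0$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) counts colourings that use one colour. By \eqref{eq:antipode}, $\zeta'_z(F_\alpha)$
equals $z^n$ if $\alpha=(1^n)$, and $0$ otherwise. A linear extension has descent composition
$(1^n)$ when it lists the elements in decreasing order of their labels. This list is a linear
extension if and only if every edge is solid, which gives (ii).
\end{proof}

\begin{definition}\label{def:theta}
Let $\Theta:\QSym\to\QSym[y,z]$ be the algebra homomorphism
$$\Theta=(\zeta_y\otimes\zeta'_z\otimes\mathrm{id})\circ(\Delta\otimes\mathrm{id})\circ\Delta.$$
\end{definition}

To describe $\Theta(\GX_G)$ we need some terminology.

\begin{definition}
An order ideal $I$ of $P$ is a \emph{hook ideal} if no vertex of $G|_I$ is both the tail of a
double edge and the head of a solid edge of $G|_I$. The vertices of a hook ideal fall into three
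classes, where we consider only edges of $G|_I$:
\begin{itemize}
\item[(i)] The tails of double edges, whose number is denoted by $a(I)$.
\item[(ii)] The heads of solid edges, whose number is denoted by $b(I)$.
\item[(iii)] The remaining vertices, called \emph{peaks}, whose number is denoted by $p(I)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:theta}
Let $G$ be the digraph of a labelled poset. Then
$$\Theta(\GX_G)=\sum_I y^{a(I)}z^{b(I)}(y+z)^{p(I)}\,\GX_{G-I},$$
where $I$ runs over the hook ideals.
\end{proposition}

\begin{proof}
By \eqref{eq:coproduct} and Lemma \ref{lem:onecolour}, $\Theta(\GX_G)$ is the sum of
$y^{|I_1|}z^{|I_2|}\GX_{G-I}$ over the order ideals $I$ and their \emph{splittings}
$I=I_1\uplus I_2$. Here a splitting is required to satisfy three conditions: $I_1$ is an order
ideal, $I_1$ contains no solid edge, and $I_2$ contains no double edge.

These conditions forbid exactly the following. The two ends of a double edge cannot lie in
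$(I_2,I_1)$ or $(I_2,I_2)$, and the two ends of a solid edge cannot lie in $(I_2,I_1)$ or
$(I_1,I_1)$, where the tail is listed first. In other words, the tail of each double edge of
$G|_I$ lies in $I_1$, and the head of each solid edge lies in $I_2$. So $I$ has a splitting if
and only if it is a hook ideal, and then each peak may be placed freely in either part.
\end{proof}

\begin{example}
Let $G_\lambda$ be the digraph on the cells of a partition $\lambda$, with double edges along
rows and solid edges down columns, so that $\GX_{G_\lambda}=s_\lambda$. Its order ideals are the
partitions $\mu\subseteq\lambda$, and a nonempty $\mu$ is a hook ideal if and only if it is a
hook. The only peak of $(i,1^{j-1})$ is the last cell of its first row. We recover the classical
formula
\begin{equation}\label{eq:schur}
\Theta(s_\lambda)=s_\lambda+(y+z)\sum_{(i,1^{j-1})\subseteq\lambda}
y^{i-1}z^{j-1}\,s_{\lambda/(i,1^{j-1})}.
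\end{equation}
\end{example}

\section{Counting Irreducible Factors}\label{sec:factors}

We now extract from $\Theta$ an integer that is additive on products and positive on every
homogeneous function of positive degree.

\begin{definition}
Let $f\in\QSym$ be nonzero. Its \emph{leading form} $L(f)$ is the sum of the terms of
$\Theta(f)$ of largest total degree in $y$ and $z$. Let $\nu(f)$ be the exponent of the largest
power of $y+z$ that divides $L(f)$ in $\QSym[y,z]$.
\end{definition}

This makes sense because $\Theta(f)$ becomes $f$ when $y=z=0$, and so is nonzero.

\begin{theorem}\label{thm:bound}
If $f_1,f_2,\ldots,f_c\in\QSym$ are nonzero and homogeneous of positive degree, then
$$\nu(f_1f_2\cdots f_c)\geq c.$$
In particular, a homogeneous $f$ with $\nu(f)=1$ is irreducible.
\end{theorem}

\begin{proof}
The ring $\QSym[y,z]$ is an integral domain, so $L(fg)=L(f)L(g)$. Its quotient by $y+z$ is the
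integral domain $\QSym[y]$, so $\nu(fg)=\nu(f)+\nu(g)$. It remains to show that $\nu(f)\geq1$
when $f$ is homogeneous of positive degree.

Setting $z=0$ turns $\zeta'_z$ into the counit, and hence turns $\Theta(f)$ into
$f(y,x_1,x_2,\ldots)$. This involves $y$, since a nonconstant quasisymmetric function involves
its first variable. Therefore $L(f)$ has positive degree $d$ in $y$ and $z$.

Setting $z=-y$ turns $\zeta'_z$ into $\zeta_y\circ S$, which is the convolution inverse of
$\zeta_y$. Hence it turns $\Theta(f)$ into $f$, which does not involve $y$. Comparing the terms
of degree $d$ in $y$, we see that $L(f)$ vanishes at $z=-y$. So $y+z$ divides $L(f)$.
\end{proof}

\subsection{Labelled posets}

A union of order ideals that contain no solid edge again contains none, and the same holds for
double edges. Let $W$ be the largest order ideal of $P$ that contains no solid edge, and let $W'$
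be the largest order ideal of $P\setminus W$ that contains no double edge. We call
$H=W\uplus W'$ the \emph{greedy hook} of $P$.

\begin{theorem}\label{thm:posets}
Let $G$ be the digraph of a nonempty labelled poset with greedy hook $H$. Then $\GX_G$ has at
most $p(H)$ irreducible factors, counted with multiplicity. In particular, $\GX_G$ is irreducible
if $H$ has one peak.
\end{theorem}

\begin{proof}
The decomposition $H=W\uplus W'$ is a splitting, so $H$ is a hook ideal. Let $I=I_1\uplus I_2$
be a splitting of any hook ideal. Then $I_1\subseteq W$. The set $I\setminus W$ is an order ideal
of $P\setminus W$ contained in $I_2$, so it lies in $W'$. Thus $H$ contains every hook ideal, and
Proposition \ref{prop:theta} gives
$$L(\GX_G)=y^{a(H)}z^{b(H)}(y+z)^{p(H)}\,\GX_{G-H}.$$
Hence $\nu(\GX_G)=p(H)$, and Theorem \ref{thm:bound} applies.
\end{proof}

\begin{example}
Let $A$ and $B$ be finite posets, where $B$ has a least element $\hat0$. Let $P$ be an order
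ideal of $A\times B$ such that $\{u:(u,\hat0)\in P\}$ has a greatest element. Make the edges in
the direction of $A$ double, and those in the direction of $B$ solid. This arises from the
labelling $\omega(u,v)=f(u)-|A|g(v)$, where $f$ and $g$ are linear extensions of $A$ and $B$.

Here $W$ consists of the elements $(u,\hat0)$ of $P$. Every other element of $H$ is the head of a
solid edge of $H$, and every element of $W$ but the greatest is the tail of a double edge of $H$.
So $\GX_G$ is irreducible. This covers partitions of any dimension, filled so as to increase
weakly in one direction and strictly in the others.
\end{example}

\begin{remark}
The bound in Theorem \ref{thm:posets} need not be attained. For a natural labelling we have
$H=P$, and $p(H)$ is the number of maximal elements. Thus Theorem \ref{thm:posets} neither
contains the theorem of \cite{LW} nor follows from it.
\end{remark}

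\subsection{Symmetric functions in a rectangle}

The next criterion requires only one nonzero Schur coefficient, and this is what makes it useful
when no expansion is known.

\begin{proposition}\label{prop:rectangle}
Let $k,m\geq1$, and let $f=\sum_\lambda c_\lambda s_\lambda$ be homogeneous. Suppose that:
\begin{itemize}
\item[(i)] $\lambda\subseteq(m^k)$ whenever $c_\lambda\neq0$.
\item[(ii)] $c_\lambda\neq0$ for some $\lambda$ that contains the hook $(m,1^{k-1})$.
\end{itemize}
Then $\nu(f)=1$, and so $f$ is irreducible in $\QSym$.
\end{proposition}

\begin{proof}
The hook $\eta=(m,1^{k-1})$ is the unique largest hook in $(m^k)$. If
$\eta\subseteq\lambda\subseteq(m^k)$, then $\lambda/\eta$ is a translate of the partition
$\bar\lambda=(\lambda_2-1,\ldots,\lambda_k-1)$, and $\bar\lambda$ determines $\lambda$. By
\eqref{eq:schur}, the terms of $\Theta(f)$ have degree at most $k+m-1$ in $y$ and $z$, and those
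of this degree sum to
$$y^{m-1}z^{k-1}(y+z)\sum_{\lambda\supseteq\eta}c_\lambda s_{\bar\lambda}.$$
The last sum is nonzero by (ii) and the linear independence of the Schur functions. So this
expression is $L(f)$, and $\nu(f)=1$.
\end{proof}

\section{Schur Functions of Connected Diagrams}\label{sec:diagrams}

By Lemma \ref{lem:standard}, the function $s_D$ satisfies the first condition of Proposition
\ref{prop:rectangle}. We now verify the second when $D$ is connected.

Let $D$ be a connected diagram with $k$ rows and $m$ columns. Choose a spanning tree $T$ of its
bipartite graph, so that $T$ is a set of $k+m-1$ cells, and root it at a row. Each cell of $T$
joins a parent vertex to a child vertex. Put the cell in $Y$ if the child is a column, and in $Z$
if the child is a row. Then $T=Y\uplus Z$, and:
\begin{itemize}
\item[(i)] $Y$ has exactly one cell in each column, so $|Y|=m$.
\item[(ii)] $Z$ has exactly one cell in each row other than the root, and none in the root, so
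$|Z|=k-1$.
\end{itemize}

\begin{example}
Let $D$ be the $3\times3$ square with its diagonal removed, whose graph is a hexagon. Omit the
cell $(3,2)$ and root the resulting tree at the first row. Writing $y$ and $z$ for the cells of
$Y$ and $Z$, and $*$ for the omitted cell, we get the following.
$$\begin{array}{ccc}
\cdot&y&y\\
y&\cdot&z\\
z&*&\cdot
\end{array}$$
\end{example}

Let $\fS_Y$ and $\fS_Z$ be the subgroups of $\fS_D$ that fix every cell outside $Y$ and outside
$Z$, respectively, and put
$$\mathbf e=\sum_{\alpha\in\fS_Y}\sum_{\beta\in\fS_Z}\sgn(\beta)\,\alpha\beta.$$

\begin{lemma}\label{lem:tree}
We have $\mathbf e\,\mathbf c\,\mathbf r\neq0$.
\end{lemma}

\begin{proof}
The coefficient of the identity in $\mathbf e\,\mathbf c\,\mathbf r$ is the sum of
$\sgn(\beta)\sgn(\gamma)$ over all
$$(\alpha,\beta,\gamma,\rho)\in\fS_Y\times\fS_Z\times C_D\times R_D
\quad\text{with}\quad\alpha\beta\gamma\rho=1.$$
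There is at least one such quadruple, namely the trivial one. We show that each of them
contributes $+1$. Note that $\gamma\rho=(\alpha\beta)^{-1}$ preserves $Y$ and fixes every cell
outside $T$.

If a cell $u$ lies outside $T$, then $\rho(u)=\gamma^{-1}(u)$. This cell lies in the row of $u$
and in the column of $u$, so it is $u$. Hence $\rho$ and $\gamma$ fix every cell outside $T$, and
they permute $T$.

Next, let $Y'=\rho(Y)=\gamma^{-1}(Y)$, which is a subset of $T$. The first description shows that
$Y'$ has as many cells as $Y$ in each row, and the second shows the same for each column.
Therefore the symmetric difference of $Y$ and $Y'$ is a set of edges of the tree $T$ in which
every vertex has even degree. A nonempty forest has a vertex of degree one, so $Y'=Y$. Thus
$\rho$ and $\gamma$ both preserve $Y$, and hence both preserve $Z$.

Since $Y$ has one cell in each column, $\gamma$ fixes $Y$ pointwise, and so $\gamma\in\fS_Z$.
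Since $Z$ has at most one cell in each row, $\rho$ fixes $Z$ pointwise, and so $\rho\in\fS_Y$.
The equation $\alpha\beta\gamma\rho=1$ now gives $\beta\gamma=1$, whence
$\sgn(\beta)\sgn(\gamma)=1$.
\end{proof}

\begin{proposition}\label{prop:hook}
Let $D$ be a connected diagram with $k$ rows and $m$ columns. Then $s_D$ contains some
$s_\lambda$ with $\lambda\supseteq(m,1^{k-1})$. Consequently $\nu(s_D)=1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tree}, $\mathbf e\,\mathbf c\,\mathbf r$ is a nonzero element of $S^D$. The
group $\fS_Y$ fixes it, and $\fS_Z$ acts on it by the sign character. By Frobenius reciprocity,
$$\big\langle s_D,\ h_m\,e_{k-1}\,h_1^{|D|-k-m+1}\big\rangle>0.$$
So some $s_\lambda$ occurs in both functions. By the Pieri rule,
$$h_me_{k-1}=s_{(m,1^{k-1})}+s_{(m+1,1^{k-2})},$$
where the second term is absent if $k=1$, and $\lambda$ contains one of these hooks. It cannot
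contain the second, because $\lambda\subseteq(m^k)$ by Lemma \ref{lem:standard}(i). The last
statement now follows from Proposition \ref{prop:rectangle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The factorization is Lemma \ref{lem:standard}(ii). Each factor is irreducible by Proposition
\ref{prop:hook} and Theorem \ref{thm:bound}.
\end{proof}

Since $\nu$ is additive and $\Sym$ is a unique factorization domain, we obtain the reduction to
connected diagrams mentioned in the introduction.

\begin{corollary}
The number of connected components of a diagram $D$ is $\nu(s_D)$. If $S^D\cong S^E$, then the
components of $D$ and $E$ can be matched so that corresponding components have proportional
Schur functions.
\end{corollary}

Irreducibility says that $S^D$ is not induced from an outer tensor product. In fact more is true.

\begin{corollary}
If $D$ is connected, then $S^D$ is not induced from any module of an intransitive subgroup of
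$\fS_D$.
\end{corollary}

\begin{proof}
An intransitive subgroup lies in a proper Young subgroup with two factors. So if $S^D$ were
induced in this way, then $s_D$ would be a sum of products $s_\mu s_\pi$ with $\mu$ and $\pi$
nonempty. By \eqref{eq:schur}, each $\Theta(s_\mu s_\pi)$ has nonnegative coefficients. Hence no
cancellation occurs, and $L(s_D)$ is a sum of some of the leading forms $L(s_\mu s_\pi)$. Each of
these is divisible by $(y+z)^2$ by Theorem \ref{thm:bound}, which contradicts $\nu(s_D)=1$.
\end{proof}

\section{Stanley Symmetric Functions and Schubert Polynomials}\label{sec:stanley}

For permutations $u\in\fS_a$ and $v\in\fS_b$, let
$$u\times v=u(1)\cdots u(a)\,(v(1)+a)\cdots(v(b)+a).$$
A permutation is \emph{indecomposable} if it is not of this form with $a,b\geq1$. The
\emph{Rothe diagram} of $w\in\fS_n$ is
$$D(w)=\{(i,w(j)):i<j\text{ and }w(i)>w(j)\}.$$
Let $\mathsf F_w$ be the Stanley symmetric function of $w$ \cite{Sta84}, with the convention that
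it is the stable limit of the Schubert polynomial $\mathsf S_w$. We use three known facts.
\begin{itemize}
\item[(i)] $\mathsf F_w=s_{D(w)}$ \cite{Kr,RS95}.
\item[(ii)] $\mathsf F_{u\times v}=\mathsf F_u\mathsf F_v$ \cite{Sta84}.
\item[(iii)] Setting $x_i=0$ for all $i>m$ in $\mathsf S_{1^m\times w}$ gives
$\mathsf F_w(x_1,\ldots,x_m)$, where $1^m$ is the identity of $\fS_m$ \cite{BJS}.
\end{itemize}
The other common convention replaces $w$ by $w^{-1}$ in (i), which does not affect what follows.

\begin{theorem}\label{thm:stanley}
Let $w=w_1\times w_2\times\cdots\times w_c$ with each $w_i$ indecomposable. Then
$\mathsf F_w=\mathsf F_{w_1}\mathsf F_{w_2}\cdots\mathsf F_{w_c}$, and each $\mathsf F_{w_i}$
with $w_i\notin\fS_1$ is irreducible in $\QSym$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, it suffices to show that $D(w)$ is connected when $w\in\fS_n$ is
indecomposable and $n\geq2$. Identify its cells with the inversions $(i,j)$ of $w$. Two cells
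share a row or a column if they have the same $i$ or the same $j$.

For $1\leq a<n$, let $p_a$ be the position of the largest of $w(1),\ldots,w(a)$, and let $q_a$ be
the position of the smallest of $w(a+1),\ldots,w(n)$. As $w$ is indecomposable, $(p_a,q_a)$ is an
inversion. Let $a<n-1$. If $p_{a+1}\neq p_a$, then $w(a+1)$ is larger than all earlier entries.
If $q_{a+1}\neq q_a$, then $w(a+1)$ is smaller than all later entries. Both together would make
$w$ decomposable. So $(p_a,q_a)$ and $(p_{a+1},q_{a+1})$ share a row or a column, and all these
cells lie in one component.

Finally, any inversion $(i,j)$ is joined to $(p_i,q_i)$ through the inversion $(p_i,j)$.
\end{proof}

For $321$-avoiding permutations the functions $\mathsf F_w$ are skew Schur functions \cite{BJS},
and this case is the theorem of \cite{BRvW}. We can also pass to finitely many variables.

\begin{corollary}
Let $w$ be an indecomposable permutation with $\ell\geq1$ inversions, and let
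$m>\max(\ell,4)$. Then $\mathsf F_w(x_1,\ldots,x_m)$ and the Schubert polynomial
$\mathsf S_{1^m\times w}$ are irreducible polynomials over $\CC$.
\end{corollary}

\begin{proof}
Let $f=\mathsf F_w(x_1,\ldots,x_m)$. Restriction from $\Sym$ to symmetric polynomials in $m$
variables is bijective in degrees at most $m$, so $f$ is nonzero of degree $\ell$. Up to scalars
it has fewer than $m$ irreducible factors, and the alternating group on $m$ letters permutes
them. This group is simple and has order greater than $(m-1)!$, so it fixes each factor up to a
scalar. It has no nontrivial linear character, so it fixes each factor $g$ exactly.

For a transposition $\tau$, the polynomial $g-\tau g$ is therefore alternating. Its degree would
be less than $\binom m2$, so it is zero, and $g$ is symmetric. The factorization of $f$ thus
lifts to $\Sym$, and $f$ is irreducible by Theorem \ref{thm:stanley}.

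A nontrivial factorization of the homogeneous polynomial $\mathsf S_{1^m\times w}$ would
specialize to one of $f$, by (iii).
\end{proof}

\section{Subvarieties of Grassmannians}\label{sec:grass}

Skew Schur functions are also the classes of Richardson varieties in Grassmannians, and
Proposition \ref{prop:rectangle} extends the theorem for skew shapes in this direction too.

Let $0<k<n$, and let $\Gr(k,n)$ be the Grassmannian of $k$-planes in $\CC^n$. Its Schubert
classes $\sigma_\lambda$ are indexed by the partitions $\lambda\subseteq((n-k)^k)$. For an
irreducible closed subvariety $X$, define
$$s_X=\sum_{|\lambda|=\dim X}\Big(\int_X\sigma_\lambda\Big)s_\lambda.$$
The torus $(\CC^*)^n$ acts on $\Gr(k,n)$. Each point determines a matroid on $\{1,\ldots,n\}$,
whose bases index its nonzero Pl\"ucker coordinates.

Let $\eta=(n-k,1^{k-1})$. We use the following theorem of Speyer \cite[Theorem 5.1]{Sp}. If $O$
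is the closure of the torus orbit of a point whose matroid $M$ is connected, then $O$ has
dimension $n-1$ and $\int_O\sigma_\eta$ is the beta invariant of $M$. This invariant is positive
by a theorem of Crapo \cite{Cr}.

\begin{theorem}
Let $X$ be an irreducible closed subvariety of $\Gr(k,n)$ that is stable under the torus and
contains a point with connected matroid. Then $s_X$ is irreducible in $\QSym$.
\end{theorem}

\begin{proof}
The variety $X$ contains an orbit closure $O$ as above. Since $\int_O\sigma_\eta>0$, every
translate of a Schubert variety of class $\sigma_\eta$ meets $O$, and hence meets $X$. By
Kleiman's transversality theorem \cite{Kl}, a general translate meets $X$ in the expected
dimension. So $[X]\cdot\sigma_\eta$ is the class of a nonzero effective cycle, and
$\int_X\sigma_\eta\sigma_\mu\neq0$ for some $\mu$. Every $\sigma_\lambda$ in the product
$\sigma_\eta\sigma_\mu$ has $\lambda\supseteq\eta$. Thus $\int_X\sigma_\lambda\neq0$ for some
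such $\lambda$, and Proposition \ref{prop:rectangle} applies with $m=n-k$.
\end{proof}

\begin{remark}
In particular, $s_X$ is irreducible when $X$ is the positroid variety \cite{KLS} of a connected
positroid.
\end{remark}

\end{document}
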